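# A short proof of the Dykema–Kalton theorem on sums of commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dykema and Kalton proved that a countably generated ideal of compact operators is geometrically stable exactly when it contains the eigenvalue sequences of its elements, and exactly when it contains the arithmetic means of the eigenvalues of its sums of commutators. We give a short proof of all the implications. Sufficiency of geometric stability comes from one determinant without zeros. Necessity comes from one operator, $W+W^2$, where $W$ is a direct sum of weighted cyclic shifts.

## Introduction

Throughout, $\mathcal J$ is a two-sided ideal of $B(\mathcal H)$ consisting of compact operators, where $\mathcal H$ is a separable infinite-dimensional complex Hilbert space. The finite sums of commutators $[A,B]=AB-BA$, with $A\in\mathcal J$ and $B\in B(\mathcal H)$, form the space $\operatorname{Com}\mathcal J$. A compact operator $T$ has singular values $s_k(T)$ and eigenvalues $\lambda_k(T)$. The latter are counted with algebraic multiplicity, arranged by decreasing modulus, and completed by zeros if necessary. "Decreasing" is meant in the weak sense, so the arrangement need not be unique.

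For a sequence $a$ we write $a\in\mathcal J$ when $\operatorname{diag}\{a_k\}\in\mathcal J$. For a decreasing sequence $u\ge0$ we put
$$g_n(u)=(u_1\cdots u_n)^{1/n}.$$
The ideal is *geometrically stable* if $g(u)\in\mathcal J$ for all such $u\in\mathcal J$.

Kalton [7] proved that an element of a geometrically stable ideal lies in $\operatorname{Com}\mathcal J$ if and only if the arithmetic means of its eigenvalues lie in $\mathcal J$. His proof combines plurisubharmonic functionals of the eigenvalues with the description of the hermitian elements of $\operatorname{Com}\mathcal J$ by Dykema, Figiel, Weiss and Wodzicki [3]. Dykema and Kalton [4, Theorem 1.3] then obtained the equivalences stated below as Theorem 2.2. They quote [7] for one direction. For the other they use [3] again, together with an infinite-dimensional form of Horn's theorem [6]. Sukochev and Zanin [9], relying on [3] and on Kalton's estimate, extended his theorem to ideals closed under logarithmic submajorization. They also showed that such ideals need not be geometrically stable, so countable generation cannot be omitted from Theorem 2.2.

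In §1 we estimate the eigenvalue sums of a sum of commutators directly, without passing to real and imaginary parts. We remove the large eigenvalues and apply Carathéodory's inequality to a finite-dimensional perturbation determinant (for these determinants see [5, Chapter IV]). The closest argument I know is that of [1] and [8], where the first Fourier coefficient of the logarithm of the modulus of a regularized determinant controls sums of eigenvalues of order $1/n$. The closing step of §1, from a logarithmic bound to a geometric mean, is as in [7].

In §2 we prove the theorem. The choice of blocks with large geometric means, and the idea of breaking ties between eigenvalues by a perturbation, are taken from [4]. The operator built on these blocks is different: its eigenvalues and its expression as a commutator can be written down at once. No result of [3], [4], [6] or [7] is used.

Besides the Riesz theory of compact operators, we need three classical facts.

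* **Singular values** [5, Chapter II]. We have $s_k(A)=\min\{\|A-F\|:\operatorname{rank}F<k\}$. Consequently $s_k(XAY)\le\|X\|s_k(A)\|Y\|$ and $s_{k+l-1}(A+B)\le s_k(A)+s_l(B)$.
* **Calkin's correspondence** [2]. A compact $T$ is in $\mathcal J$ if and only if $s(T)\in\mathcal J$. The sequences in $\mathcal J$ form a vector space. It is closed under domination in modulus and under the repetitions $a\mapsto(a_{\lceil k/d\rceil})_k$, $d\in\mathbb N$. If $\mathcal J\ne0$, it contains all finitely supported sequences.
* **Weyl's inequality** [10]. For compact $T$, $|\lambda_1(T)\cdots\lambda_n(T)|\le s_1(T)\cdots s_n(T)$. In particular $|\lambda_n(T)|\le g_n(s(T))$.

## 1. Eigenvalues of sums of commutators

**Lemma 1.1.** *Suppose that $\operatorname{rank}F\le N$, that $\|R\|\le\frac12$, and that $F+R$ has no eigenvalue of modulus greater than $1$. Then*
$$|\operatorname{tr}F|\le 2L,\qquad\text{where}\quad L=\sum_{k=1}^N\log\bigl(1+2s_k(F)\bigr).$$

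*Proof.* Let $V$ be the range of $F$. For $|z|<1$ the operator
$$M(z)=I-zF(I-zR)^{-1}=\bigl(I-z(F+R)\bigr)(I-zR)^{-1}$$
maps $V$ into $V$ by the first formula, and is injective by the second. So $f(z)=\det(M(z)|_V)$ is holomorphic and has no zeros in the unit disc. Moreover $f(0)=1$ and $f'(0)=-\operatorname{tr}F$.

Since $\|(I-zR)^{-1}\|\le2$, the $k$th singular value of $M(z)|_V$ is at most $1+2s_k(F)$. Hence $|f|\le e^L$, and the branch $h=\log f$ with $h(0)=0$ satisfies $\operatorname{Re}h\le L$ and $h'(0)=-\operatorname{tr}F$.

Carathéodory's inequality $|h'(0)|\le2L$ finishes the proof. To recall why it holds, note that for $0<r<1$ the nonnegative function $\theta\mapsto L-\operatorname{Re}h(re^{i\theta})$ has mean $L$ and first Fourier coefficient $-rh'(0)/2$. Thus $r|h'(0)|\le2L$, and we let $r\to1$. ∎

**Proposition 1.2.** *Let $T=\sum_{j=1}^m[A_j,B_j]$, with $A_j$ compact and $\|B_j\|\le1$, and let $\lambda_k=\lambda_k(T)$ in any order of decreasing modulus. If $u$ is a decreasing sequence with*
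$$u_k\ge|\lambda_k|+s_k(T)+4\sum_{j=1}^m s_k(A_j)\qquad(k\ge1),$$
*then $\frac1n|\lambda_1+\cdots+\lambda_n|\le24m\,g_n(u)$ for every $n$.*

*Proof.* Fix $n$. Replacing $u$ by $u+\varepsilon$ and letting $\varepsilon\to0$, we may assume $u_n>0$. By homogeneity we may then assume $u_n=1$.

Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of modulus greater than $1$, so that $d<n$. Let $E$ be the sum of their generalized eigenspaces and $P$ the orthogonal projection onto $E$. Then $TP$ has rank $d$ and trace $\lambda_1+\cdots+\lambda_d$.

The operator $S=T(I-P)$ has no eigenvalue $\mu$ with $|\mu|>1$. Indeed, if $Sx=\mu x$, then $(T-\mu)x=TPx\in E$, so
$$(T-\lambda_1)\cdots(T-\lambda_d)(T-\mu)x=0.$$
All roots of this polynomial have modulus greater than $1$. Hence $x\in E$, and $\mu x=Sx=0$.

Choose $F_j$ of rank less than $n$ with $\|A_j-F_j\|=s_n(A_j)$. Then $S=F+R$, where
$$F=\sum_{j=1}^m[F_j,B_j]-TP,\qquad R=\sum_{j=1}^m[A_j-F_j,B_j].$$
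Here $\|R\|\le\frac12$ and $\operatorname{rank}F\le3mn$. Each $[F_j,B_j]$ has trace zero, so $\operatorname{tr}F=-(\lambda_1+\cdots+\lambda_d)$. Also $s_k(F)\le s_k(S)+\|R\|\le u_k+\frac12$. For $k\le n$ we have $u_k\ge1$, and therefore $1+2s_k(F)\le4u_k$.

As $s_k(F)$ is decreasing, Lemma 1.1 gives
$$|\lambda_1+\cdots+\lambda_d|\le2\sum_{k=1}^{3mn}\log\bigl(1+2s_k(F)\bigr)\le6m\sum_{k=1}^n\log(4u_k)=6mn\log\bigl(4g_n(u)\bigr).$$
The terms $\lambda_{d+1},\dots,\lambda_n$ have modulus at most $1$. Using $1+\log x\le x$, we get
$$\tfrac1n|\lambda_1+\cdots+\lambda_n|\le1+6m\log\bigl(4g_n(u)\bigr)\le24m\,g_n(u).\qquad∎$$

## 2. Countably generated ideals

The next lemma supplies the blocks. It plays the role of [4, Lemma 1.2].

**Lemma 2.1.** *Let $t\in\mathcal J$ be a decreasing nonnegative sequence with $g(t)\notin\mathcal J$, and put*
$$w(m,q)=(t_{m+1}\cdots t_{m+8q})^{1/(8q)}.$$
*Then every $t_k$ is positive. For each integer $m\ge0$ and each nonnegative sequence $v\in\mathcal J$, there are arbitrarily large $q$ with $w(m,q)>4v_q$.*

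*Proof.* If some $t_k$ vanished, $g(t)$ would be dominated by a multiple of $t$ and would lie in $\mathcal J$. So all $t_k>0$.

Since $m+\lceil k/2\rceil\le k$ for $k\ge2m$, there is a constant $C$ with $t_k\le Ct_{m+\lceil k/2\rceil}$ for all $k$. Multiplying these inequalities for $k\le16q$ gives $g_{16q}(t)\le Cw(m,q)$. Suppose that $w(m,q)\le4v_q$ for all large $q$. As $g(t)$ is decreasing, we then have
$$g_k(t)\le g_{16\lceil k/32\rceil}(t)\le4Cv_{\lceil k/32\rceil}$$
for all large $k$. This puts $g(t)$ in $\mathcal J$, a contradiction. ∎

**Theorem 2.2** (Dykema–Kalton). *For a countably generated ideal $\mathcal J$ of compact operators, these three statements are equivalent.*

1. *$\mathcal J$ is geometrically stable.*
2. *For every $T\in\mathcal J$, we have $\operatorname{diag}\{\lambda_k(T)\}\in\mathcal J$.*
3. *For every $T\in\operatorname{Com}\mathcal J$, the eigenvalues have an arrangement $(\lambda_k)$ by decreasing modulus for which $\operatorname{diag}\{\frac1k(\lambda_1+\cdots+\lambda_k)\}\in\mathcal J$.*

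*Proof.* Assume (1). Weyl's inequality gives (2). If $T\in\operatorname{Com}\mathcal J$, write $T=\sum_{j=1}^m[A_j,B_j]$ with $A_j\in\mathcal J$ and $\|B_j\|\le1$. By (2), the decreasing sequence
$$u_k=|\lambda_k(T)|+s_k(T)+4\sum_{j=1}^m s_k(A_j)$$
is in $\mathcal J$. Hence $g(u)\in\mathcal J$, and Proposition 1.2 gives (3) for every arrangement by decreasing modulus.

Now assume that (1) fails, and take $t$ as in Lemma 2.1. We construct a single commutator that violates both (2) and (3).

*The blocks.* Let $T_1,T_2,\dots$ generate $\mathcal J$, and define sequences $v^{(n)}\in\mathcal J$ by
$$v^{(n)}_k=n\sum_{j=1}^n s_{\lceil k/n\rceil}(T_j).$$
Every $S\in\mathcal J$ has the form $\sum_{l=1}^rX_lT_{j_l}Y_l$, so that $s_k(S)\le\sum_l\|X_l\|\|Y_l\|\,s_{\lceil k/r\rceil}(T_{j_l})$. Therefore
$$\text{for each }S\in\mathcal J\text{ there is }n\text{ such that }s_k(S)\le v^{(n)}_k\text{ for all }k.\tag{a}$$

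Put $m_0=0$ and $w_0=\frac12$. Since $t_k\to0$, we have $w(m,q)\to0$ as $q\to\infty$ for fixed $m$. By Lemma 2.1 we can thus choose positive integers $q_n$ inductively so that, with $m_n=m_{n-1}+8q_n$ and $w_n=w(m_{n-1},q_n)$,
$$q_n\ge m_{n-1},\qquad w_n\le\tfrac12w_{n-1},\qquad w_n>4v^{(n)}_{q_n}.\tag{b}$$
The $n$th block is the set $\{m_{n-1}+1,\dots,m_n\}$.

*The operator.* Let $\sigma$ be the permutation of $\mathbb N$ that sends $k$ to $k+1$ within each block, and sends the last element of each block to its first. On an orthonormal basis $(e_k)$ define
$$We_k=t_ke_{\sigma(k)},\qquad De_k=i^ke_k,\qquad T=W+W^2.$$
Then $W\in\mathcal J$, because $W$ is a unitary times $\operatorname{diag}\{t_k\}$. Since $\sigma(k)\equiv k+1\pmod4$, we have $DWD^*=iW$ and $DW^2D^*=-W^2$. With $X=\frac1{1-i}W+\frac12W^2\in\mathcal J$, this gives
$$T=X-DXD^*=[XD^*,D]\in\operatorname{Com}\mathcal J.$$

*Its eigenvalues.* On the $n$th block, $W$ has characteristic polynomial $z^{8q_n}-w_n^{8q_n}$. The eigenvalues of $T$ coming from this block are therefore
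$$z_j+z_j^2,\qquad\text{where}\quad z_j=w_ne^{\pi ij/(4q_n)},\quad-4q_n<j\le4q_n.$$
They have the following properties.

* Their sum is zero.
* Their moduli $w_n|1+z_j|$ decrease strictly as $|j|$ increases. They lie in $[\frac34w_n,\frac54w_n]$, since $w_n\le\frac14$.
* Those with $|j|\le q_n$ have real part at least $\frac12w_n$, since then $|\arg z_j|\le\pi/4$ and $\operatorname{Re}z_j^2\ge0$.

Let $(\lambda_k)$ be any arrangement of the eigenvalues of $T$ by decreasing modulus. By (b), $\frac54w_{n+1}<\frac34w_n$. So the arrangement runs through the blocks in order, and in the $n$th block it begins with the $2q_n+1$ eigenvalues for which $|j|\le q_n$.

Take $k=m_{n-1}+l$ with $q_n<l\le2q_n$. Then $k\le2l$ by (b), and the earlier blocks contribute zero to $\lambda_1+\cdots+\lambda_k$. Hence
$$\operatorname{Re}\frac{\lambda_1+\cdots+\lambda_k}{k}\ge\frac{l\,w_n/2}{2l}=\frac{w_n}4,\qquad\text{and also}\qquad|\lambda_k|\ge\frac{w_n}4.$$
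There are $q_n$ such indices $k$. So if $S$ is either $\operatorname{diag}\{\lambda_k\}$ or $\operatorname{diag}\{\frac1k(\lambda_1+\cdots+\lambda_k)\}$, then
$$s_{q_n}(S)\ge\tfrac14w_n>v^{(n)}_{q_n}\qquad\text{for every }n.$$
By (a), neither operator belongs to $\mathcal J$. Thus (2) and (3) both fail. ∎
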